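\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\frA}{\mathfrak{A}}
\newcommand{\frS}{\mathfrak{S}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}
\title[Equations for Mathieu group actions]{Equations for the actions of $M_{22}$ and the other
three-orbit maximal subgroups of $M_{23}$ on supersingular $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an action of the Mathieu group $M_{22}$ on a $K3$ surface in characteristic 11 by explicit
equations, and show that it is the only action of $M_{22}$ on a $K3$ surface. The same construction, in
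characteristics 5, 7 and 11, realizes all six maximal subgroups of $M_{23}$ with three orbits on 24 letters.
This solves a problem of Kond\=o, who had obtained such actions from the crystalline Torelli theorem.
\end{abstract}
\maketitle

\section{Introduction}

An automorphism of a $K3$ surface over an algebraically closed field $k$ is {\it symplectic} if it acts
trivially on the regular 2-forms. Mukai's theorem \cite{M1} on complex $K3$ surfaces has two halves. A finite
symplectic group embeds in $M_{23}$ with at least five orbits on 24 letters, and each of the eleven maximal such
groups acts on a surface given by explicit equations. In positive characteristic larger groups occur.
Kond\=o \cite{K2} proved that the six maximal subgroups of $M_{23}$ with three orbits, among them $M_{22}$ and
$M_{11}$, act on the supersingular $K3$ surface with Artin invariant 1 in characteristic 5, 7 or 11. His proof
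produces isometries of a lattice and appeals to Ogus's Torelli theorem. He asked for a geometric realization of
the actions.

The first half of Mukai's theorem has since been extended by Dolgachev and Keum \cite{DK1}, \cite{DK2}, Ohashi
and Sch\"utt \cite{OS}, and Wang and Zheng \cite{WZ1}, \cite{WZ2}. Less is known about the second half.
Ohashi and Sch\"utt gave explicit models in characteristics 2 and 3, but in characteristics 5, 7 and 11 they
rely on the Torelli theorem. Dolgachev and Keum \cite{DK2} studied the surface $y^2=x^3+u^{11}-u$ and its
action of $\PSL_2(\bbF_{11})$, and Ohashi \cite{Oh} related its Mordell--Weil lattice to the Mathieu group.
Katsura, Kond\=o and Shimada \cite{KKS} found, by lattice computations, a polarization in characteristic 5
whose automorphism group is the alternating group of degree 8. In dimension four, Mukai \cite{M2} recently gave
the equation of a cubic with an action of $M_{11}$ in characteristic 3. To our knowledge, none of Kond\=o's six
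actions has been written down.

In this paper we realize all six groups by one construction (Theorem \ref{Main}). For $M_{22}$ the result is as
follows. In characteristic 11, let $X$ be the $K3$ surface
\begin{equation}\label{M22}
w^2=(uv+2)^4+2uv(u^3+8)(v^3+8)+8(u^3-1)(v^3-1).
\end{equation}
The elliptic fibration $u:X\to\bbP^1$ has twelve singular fibers, over the roots of $u^{12}+2$, and these roots
are permuted by a subgroup $\PSL_2(\bbF_{11})$ of $\PGL_2(k)$. The curve
$$u=s^{11},\qquad v=\frac{s(6s^6+8s^3+5)}{s^9+5s^6+5s^3+7}$$
splits in $X$ into two components. Let $c$ be one of them. {\it Every element of $\PSL_2(\bbF_{11})$ lifts
uniquely to a symplectic automorphism of $X$ preserving $c$. These lifts and the involution
$(u,v,w)\mapsto(v,u,-w)$ generate $M_{22}$.} Formulas for the lifts are given in Remark \ref{Formula}.
Moreover, every $K3$ surface with an action of $M_{22}$ is equivariantly isomorphic to this one, up to an
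automorphism of the group (Corollary \ref{Unique}).

The idea is the following. For $p=5,7,11$ there is an isotrivial elliptic $K3$ surface whose singular fibers lie
over $\bbP^1(\bbF_p)$. The group $\PSL_2(\bbF_p)$ acts on it preserving the zero section. We replace this action
by one which preserves a purely inseparable multisection. We then present the surface as a double cover of
$\bbP^1\times\bbP^1$ which is symmetric in the two factors, and adjoin the involution exchanging them. If the
multisection has small degree over the second factor, the resulting group fixes an ample class and is therefore
finite. We identify it by the Niemeier lattice method of Kond\=o and Mukai \cite{K1}. The Torelli theorem is
used only for the uniqueness statement, and all computations can be done by hand.

We use the following notation for groups.
\medskip

$n$, $2^4$ : a cyclic group of order $n$, an elementary abelian group of order 16.
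\smallskip

$\frS_n$, $\frA_n$, $D_8$ : the symmetric group, the alternating group, the dihedral group of order 8.
\smallskip

$L_n(q)$ : the group $\PSL_n(\bbF_q)$.
\smallskip

$M_{10}$ : the stabilizer of a point in $M_{11}$, of order 720.
\smallskip

$G_1:G_2$ : a semi-direct product with normal subgroup $G_1$.

\section{Lattices and elliptic surfaces}

\subsection{Preliminaries}\label{Prelim}
For an even lattice $L$ we write $A_L=L^*/L$, and $q_L$ for its discriminant form. We use the description of
overlattices in Nikulin \cite{Ni}, \S\S 1.4--1.6. A {\it root} is a vector of norm $-2$. Root lattices and
Niemeier lattices are negative definite.

Let $Y$ be a supersingular $K3$ surface in characteristic $p\geq5$, with N\'eron--Severi lattice $S$. We need
three known facts.

\begin{itemize}
\item[(a)] $A_S\cong(\bbZ/p\bbZ)^{2\sigma}$, where $\sigma\geq1$ is the Artin invariant. If $\sigma=1$, then
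$q_S$ is anisotropic. The group $\Aut(Y)$ acts faithfully on $S$ (\cite{A}, \cite{O1}).
\item[(b)] Symplectic automorphisms act trivially on $A_S$ (\cite{Ny}; see \cite{OS}, Theorem 3.1).
\item[(c)] On any $K3$ surface, a symplectic automorphism of finite order prime to the characteristic has order
at most 8. For the orders $2,3,\dots,8$ its trace on the total $\ell$-adic cohomology is $8,6,4,4,2,3,2$. This is
the number of letters fixed by an element of $M_{23}$ of the same order (\cite{DK1}, Theorem 3.3 and
Proposition 4.1).
\end{itemize}

Let $\Gamma$ be a finite symplectic group on $Y$ of order prime to $p$. Averaging the traces in (c) gives
\begin{equation}\label{ranks}
\begin{array}{c|cccccccc}
\Gamma&4&D_8&\frA_4&\frS_4&3\times\frA_4&2\times\frS_4&\frA_5&M_{10}\\ \hline
\rank S^\Gamma&8&7&6&5&4&4&4&2
\end{array}
\end{equation}
The space $V=S/pS^*$ is a non-degenerate quadratic space over $\bbF_p$, and so is $V^\Gamma$. Since
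$pS^*/pS\cong A_S$, it follows from (b) that
\begin{equation}\label{V}
\dim V^\Gamma=\rank S^\Gamma-2\sigma .
\end{equation}

\subsection{Niemeier lattices and Mathieu groups}
Let $N$ be the Niemeier lattice with root system $A_1^{24}$ and simple roots $x_1,\dots,x_{24}$. It contains
$\frac12\sum x_i$. The stabilizer of the set of simple roots is $M_{24}$, and $M_{23}$ is the subgroup fixing
$x_1$. The maximal subgroups of $M_{23}$ are $23:11$ and the six groups in Table 1 (\cite{C}). The last column is
computed in \cite{K2}. Note that its entries are distinct.

\begin{table}[h]
\[
\begin{array}{rllc}
&G_0&\text{Orbits}&|\det N^{G_0}|\\ \noalign{\smallskip}
1)&M_{22}&[1,1,22]&44\\
2)&L_3(4):2&[1,2,21]&84\\
3)&2^4:\frA_7&[1,7,16]&56\\
4)&\frA_8&[1,8,15]&60\\
5)&M_{11}&[1,11,12]&66\\
6)&2^4:(3\times\frA_5):2&[1,3,20]&120
\end{array}
\]
\caption{}
\end{table}

The next two lemmas adapt the argument of \cite{K1}. They will serve to recognize these groups.

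\subsection{Lemma}\label{Niemeier}
{\it Let $G$ be a non-solvable group of isometries of a Niemeier lattice $N'$. Suppose that $M=(N')^G$ has
rank $3$, that $K=M^\perp$ has no roots, and that $M$ contains a root $r$ with $K\oplus\bbZ r$ primitive in $N'$.
Then one of the following holds.

{\rm (1)} There is an isometry $N'\cong N$ which takes $G$ to a subgroup of a group $G_0$ in Table $1$, with the
same orbits as $G_0$. In particular $M\cong N^{G_0}$.

{\rm (2)} $M\cong A_2\oplus\langle-22\rangle$, and $G$ is a subgroup of the double cover of $M_{12}$.}

\begin{proof}
Take a general vector of $M\otimes\bbR$ orthogonal to $r$. A root orthogonal to it lies in $K\oplus\bbZ r$, and so
equals $\pm r$. Moving the vector slightly along $\bbR r$, we obtain a $G$-invariant Weyl chamber for which $r$ is
a simple root. Thus $G$ permutes the 24 simple roots faithfully, with three orbits, one of which is $\{r\}$.

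Let $R$ be the component of the Dynkin diagram containing $r$. All components have the same Coxeter number
(\cite{CS}, Chaps.\ 16 and 18). If $R=A_1$, then $N'\cong N$ and $G$ is a proper non-solvable subgroup of
$M_{23}$. This gives (1).

Otherwise $R$ contains at least two orbits. Since $G$ is non-solvable there are other components, and their
vertices form a single orbit. Hence they are of type $A_1$ or $A_2$. It follows that the root system is
$A_2^{12}$ and that $G$ fixes $R$ pointwise. Now $M$ contains $R$ and the sum of the other 22 simple roots. These
span $A_2\oplus\langle-22\rangle$, whose determinant is square free, so they span $M$. The stabilizer of a chamber
in this Niemeier lattice is the double cover of $M_{12}$ (loc.\ cit.).
\end{proof}

\subsection{Lemma}\label{Recognize}
{\it Let $Y$ be a supersingular $K3$ surface with Artin invariant $1$ in characteristic $p\geq5$. Let $G$ be a
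non-solvable finite symplectic group on $Y$ such that $S^G=\bbZ h$ with $h\in pS^*$. Put $K=h^\perp$.

{\rm (1)} $K$ has no roots, $A_K$ is cyclic of order $h^2$, and $G$ acts trivially on $A_K$.

{\rm (2)} If $h^2=|\det N^{G_0}|$ for a group $G_0$ in Table $1$, then there is an isometry
$K\cong(N^{G_0})^\perp$ which takes $G$ to a subgroup of $G_0$ with the same orbits as $G_0$.}

\begin{proof}
(1) One of $\pm h$ is ample, so $K$ has no roots. For a prime $\ell\neq p$, the lattice $S\otimes\bbZ_\ell$ is
unimodular. Hence the $\ell$-parts of $A_K$ and $A_{\bbZ h}$ are equivariantly anti-isometric. Since $q_S$ is
anisotropic and $h/p$ is non-zero in $A_S$, the prime $p$ divides $h^2$ exactly once. Therefore
$S\otimes\bbZ_p=\bbZ_ph\oplus(K\otimes\bbZ_p)$, and the $p$-part of $A_K$ is a summand of $A_S$ of order $p$.
Now use \ref{Prelim}(b).

(2) Put $M=N^{G_0}$. Only the primes $2,3,p$ divide $h^2$. The vectors $x_1$ and $\frac12\sum x_i$ span a
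sublattice of $M$ of determinant 23. For $\ell=2,3$ it follows that $M\otimes\bbZ_\ell$ is the sum of a unimodular
lattice and $\langle-h^2/23\rangle$. As $-23$ is a square in $\bbZ_2$ and in $\bbZ_3$, the $\ell$-parts of $q_M$
and $-q_K$ are isomorphic. The $p$-parts have order $p$, and the two forms on $\bbZ/p\bbZ$ are distinguished by
their signatures modulo 8. Since $\rank K+\rank M=24$, Milgram's formula shows that the $p$-parts are isomorphic
as well.

So $K$ and $M$ glue to a Niemeier lattice $N'$, and $G$ acts on $N'$ with invariant lattice $M$. The sublattice
$K\oplus\bbZ x_1$ is primitive, because $x_1\cdot\frac12\sum x_i=-1$. Apply Lemma \ref{Niemeier}. Its second case
is excluded since $M\subset N$ contains no $A_2$. In the first case $\det M$ determines the row of Table 1.
\end{proof}

\subsection{Three elliptic $K3$ surfaces}\label{Three}
From now on $p=5,7$ or $11$. Put $\Delta(u)=u^p-u$, and let $W$ be the elliptic $K3$ surface in Table 2. It has
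$p+1$ singular fibers, over $\bbP^1(\bbF_p)$. The table also lists a group $T$ of torsion sections. The non-zero
ones pass through the singular points of the Weierstrass model. So $T$, acting by translations, permutes the
components of each singular fiber simply transitively. We write $F$ for the class of a fiber and put $n=p\,|T|$.

\begin{table}[h]
\[
\begin{array}{rlclc}
p&W&\text{Fibers}&T&n\\ \noalign{\smallskip}
5&y^2=x^3+\Delta(u)^2&6\ {\rm IV}&\{0,(0,\pm\Delta)\}&15\\
7&y^2=x^3+\Delta(u)x&8\ {\rm III}&\{0,(0,0)\}&14\\
11&y^2=x^3+\Delta(u)&12\ {\rm II}&\{0\}&11
\end{array}
\]
\caption{}
\end{table}

Put $u=s^p$ and $m=(p+1)/2$. Let $D$ be the smooth projective curve $\zeta^m=\Delta(s)$. The substitution
$x=\zeta^{2p}x_0$, $y=\zeta^{3p}y_0$ turns the generic fiber of $W$ into the constant curve
$$E:\ y_0^2=x_0^3+1\quad(p=5,11),\qquad\qquad E:\ y_0^2=x_0^3+x_0\quad(p=7).$$
The curve $E$ is supersingular. So is the Jacobian of $D$, because $D$ is dominated by the Fermat curve of degree
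$p+1$ (\cite{SK}). Since $D\times E$ dominates $W$, the surface $W$ is supersingular.

As usual for a twist of a constant curve, $W(k(s))$ is the group of $\mu_m$-equivariant morphisms $P:D\to E$.
Here $\lambda\in\mu_m$ multiplies $\zeta,x_0,y_0$ by $\lambda,\lambda^2,\lambda^3$. The torsion points are the
constant morphisms, that is, the fixed points of $\mu_m$ on $E$. They are exactly the elements of $T$. The
subgroup $W(k(u))$ consists of the morphisms with zero differential.

The form $ds/\zeta$ on $D$ vanishes to order $m-2$ at the $p+1$ points over $\bbP^1(\bbF_p)$, and has no other
zeros or poles. For $P=(x(s),y(s))$ we have
$$P^*\Bigl(\frac{dx_0}{y_0}\Bigr)=\zeta^p\,\frac{dx}{y}=\theta(P)\,\frac{ds}{\zeta}$$
with $\theta(P)\in k(s)$, since $\zeta^{p+1}=\Delta(s)^2$. This form is regular, and a pole of $\theta(P)$ at one
of the $p+1$ points would have order at least $m$. Hence $\theta(P)$ is a constant, and we have an exact sequence
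\begin{equation}\label{theta}
0\longrightarrow W(k(u))\longrightarrow W(k(s))\stackrel{\theta}{\longrightarrow}k .
\end{equation}

An element $g=(g_{ij})\in\SL_2(\bbF_p)$ acts on $W$ and on $D$ by
\begin{equation}\label{linear}
\begin{split}
(u,x,y)&\mapsto\bigl(gu,\ (g_{21}u+g_{22})^{-4}x,\ (g_{21}u+g_{22})^{-6}y\bigr),\\
(s,\zeta)&\mapsto\bigl(gs,\ (g_{21}s+g_{22})^{-2}\zeta\bigr).
\end{split}
\end{equation}
These actions factor through $L_2(p)$. They fix $x_0$, $y_0$ and $ds/\zeta$.

For the rest of this section, fix $P\in W(k(s))$ with $P\notin W(k(u))$. It defines a purely inseparable
multisection $c\subset W$ of degree $p$. Put
$$Z=\sum_{t\in T}t(c).$$

\subsection{Lemma}\label{Lift}
{\it Each $g\in L_2(p)$ lifts to a unique symplectic automorphism $\tilde g$ of $W$ which preserves $c$. These
lifts and $T$ generate a group $H\cong T\times L_2(p)$. The space $S^H\otimes\bbQ$ is spanned by $F$ and $Z$.}

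\begin{proof}
Since $g$ fixes $ds/\zeta$, we have $\theta(gP)=\theta(P)$. By (\ref{theta}), $P-gP$ is a section of $W$. Writing
$t_Q$ for translation by $Q$, put
$$\tilde g=t_{P-gP}\circ g=t_P\circ g\circ t_{-P}.$$
This defines an action of $L_2(p)$ on $W$ which preserves $c$ and commutes with $T$. It is symplectic because
$L_2(p)$ is perfect. Two symplectic lifts of $g$ preserving $c$ differ by an automorphism of the generic fiber
which fixes $P$ and the invariant differential. As $p\geq5$, they are equal.

Let $L\subset S\otimes\bbQ$ be the span of the fiber components. Then $L^T=\bbQ F$, and
$F^\perp/L\cong W(k(u))\otimes\bbQ$, on which $\tilde g$ acts as $g$. A morphism $D\to E$ invariant under
$s\mapsto s+1$ factors through the $\zeta$-line, so it is constant. Hence $(F^\perp/L)^H=0$ and $\rank S^H\leq2$.
\end{proof}

\subsection{Lemma}\label{Numbers}
{\it {\rm (1)} Up to order, the intersection numbers of $c$ with the components of any singular fiber are $(1,1,3)$
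if $p=5$, and $(2,5)$ if $p=7$.

{\rm (2)} $Z\cdot F=n$ and $Z^2=2n$.

{\rm (3)} $W$ has Artin invariant $1$, and $Z$ is congruent to a multiple of $F$ modulo $pS^*$.}

\begin{proof}
Since $\theta(P)\neq0$, the morphism $P:D\to E$ is unramified outside the $p+1$ points over $\bbP^1(\bbF_p)$. So
$c$ is smooth outside the singular fibers. At each of these points $P$ has ramification index $m-1$, and its value
is fixed by $\mu_m$. To study $c$ there, we may assume by (\ref{linear}) that the point lies over $s=0$. After a
translation in $T$ we may also assume that the value is the origin of $E$. Then $x$ and $y$ have orders
$2p-2(m-1)=2m$ and $3p-3(m-1)=3m$ on $D$. Thus $x,y,u$ have orders $2,3,p$ in $s$.

If $p=11$, then $x,y$ are local coordinates on $W$. So $c$ is a rational curve with twelve ordinary cusps, and
$Z^2=c^2=22$.

If $p=5$ or $7$, one blow-up resolves the singular point of the Weierstrass model. The coordinate $y/x$ has order
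1 on $c$, so $c$ is smooth and $c^2=-2$. For $p=7$ the exceptional curve is $x=0$, and it meets $c$ with
multiplicity 2. For $p=5$ the exceptional curves are $y/x=\pm\Delta(u)/x$, and each meets $c$ with multiplicity 1.
As $c\cdot F=p$, this proves (1).

For a class $a$ and a reducible fiber, let $a^\circ$ be the vector of intersection numbers of $a$ with the
components, with their mean subtracted from each entry. On vectors with sum zero, the intersection matrix of the
components acts as $-\nu$, where $\nu=3$ for type IV and $\nu=4$ for type III. The class $Z/|T|-c$ is a rational
combination of fiber components with $T$-average zero, and $Z^\circ=0$. Its coefficients on each fiber are
therefore $c^\circ/\nu$, so that
\begin{equation}\label{average}
Z\cdot a=|T|\Bigl(c\cdot a+\frac1\nu\sum_{\rm fibers}c^\circ\cdot a^\circ\Bigr).
\end{equation}
Taking $a=c$, we get $Z^2=9(-2+6\cdot\frac89)=30$ for $p=5$, and $Z^2=4(-2+8\cdot\frac98)=28$ for $p=7$. This
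proves (2).

For $p=5,7,11$ the group $H$ contains $\Gamma=3\times\frA_4$, $2\times\frS_4$, $\frA_5$ respectively, of order
prime to $p$. By (\ref{ranks}) and (\ref{V}), $\dim V^\Gamma=4-2\sigma$. The image of $F$ in $V^\Gamma$ is non-zero
because $W$ has a section. Hence $\sigma=1$ and $V^\Gamma$ is a non-degenerate plane. By (2), the images of $F$
and $Z$ span a totally isotropic subspace of this plane, so they are proportional.
\end{proof}

\section{Equations for wild symplectic automorphisms}

\subsection{Six double quadrics}\label{Six}
Put $A(u)=u^4+8u$, $B(u)=4(u^3-1)$ and $Q(u)=u^6-20u^3-8$. These are the classical tetrahedral forms. They have
degrees $4,4,6$ as binary forms and satisfy $A^3-B^3=Q^2$. Put
\begin{align*}
f_{a,b}&=(uv+2)^4+a\,A(u)A(v)+b\,B(u)B(v),\\
f_5&=u^4+v^4-uv(u^2v^2+1)+u^2v^2,\\
f_7&=u^4v^4+i(u^4+v^4)+1 .
\end{align*}
Here $i^2=-1$. We also fix a primitive cube root of unity $\omega$ and, for $p=11$, a square root $\kappa$ of 7.
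Table 3 assigns to each row of Table 1 a prime $p$, a symmetric form $f$ of bidegree $(4,4)$, and a rational
function $\varphi(s)$ of degree $d$. The last column is used in Theorem \ref{Main}.

\begin{table}[h]
\[
\begin{array}{rrllcc}
&p&f&\varphi(s)&d&j\\ \noalign{\medskip}
1)&11&f_{2,6}&\dfrac{s(6s^6+8s^3+5)}{s^9+5s^6+5s^3+7}&9&1\\ \noalign{\medskip}
2)&7&f_7&\dfrac{s(s^4+i)}{s^4-i}&5&2\\ \noalign{\medskip}
3)&7&f_{0,-1}&-\dfrac{s^2}{s^3+3}&3&1\\ \noalign{\medskip}
4)&5&f_5&-\dfrac{s^3(s^4+2)}{2s^4+1}&7&1\\ \noalign{\medskip}
5)&11&f_{6+\kappa,\,6-\kappa}&
\dfrac{s\bigl((\kappa-1)s^6+(2\kappa+5)s^3+3\kappa+1\bigr)}{(\kappa+7)s^6+(2\kappa+6)s^3+3\kappa+3}&7&2\\
\noalign{\medskip}
6)&5&f_5&-s^3&3&3
\end{array}
\]
\caption{}
\end{table}

Let $X$ be the minimal smooth model of the double cover $w^2=f(u,v)$ of $\bbP^1\times\bbP^1$. It has the involution
$$\tau(u,v,w)=(v,u,-w).$$
In Cases 2, 4 and 6, let $C$ be the cyclic group generated by
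$$\gamma(u,v,w)=(iu,-iv,w).$$
Then $\langle C,\tau\rangle\cong D_8$. In Cases 1, 3 and 5, put $\beta_0(u)=(u+2)/(u-1)$, and let $C$ be generated
by
$$\alpha(u,v,w)=(\omega u,\omega^2v,w),\qquad
\beta(u,v,w)=\Bigl(\beta_0(u),\ \beta_0(v),\ \frac{9w}{(u-1)^2(v-1)^2}\Bigr).$$
These preserve the equation because, after clearing denominators, $\beta_0$ multiplies $uv+2$, $A$, $B$, $Q$ by
$3$, $9$, $9$, $-27$. On each of the two lines $C$ acts faithfully, as the group of even permutations of the roots
of $B$. So $C\cong\frA_4$. Since $\tau$ inverts $\alpha$ and commutes with $\beta$, we have
$\langle C,\tau\rangle\cong\frS_4$. In all cases $C$ and $\tau$ fix $du\wedge dv/w$.

\subsection{Theorem}\label{Main}
{\it In each of the six cases the following hold.

{\rm (1)} $X$ is the supersingular $K3$ surface with Artin invariant $1$. The fibration $u:X\to\bbP^1$ is
isomorphic to $W$, after a fractional linear change of $u$.

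{\rm (2)} $f(s^p,\varphi(s))$ is the square of a non-zero function $\psi(s)\in k(s)$. Thus
$(u,v,w)=(s^p,\varphi,\psi)$ is a purely inseparable multisection $c$ of degree $p$.

{\rm (3)} Let $H\cong T\times L_2(p)$ be the group attached to $c$ by Lemma {\rm\ref{Lift}}. Then
$G=\langle H,C,\tau\rangle$ is a symplectic group isomorphic to the corresponding group $G_0$ in Table $1$.

{\rm (4)} $G$ fixes the ample class $h=Z+jF$, of degree $44,84,56,60,66,120$ respectively. The lattice $h^\perp$ is
equivariantly isometric to the lattice $(N^{G_0})^\perp$ used in \cite{K2}.}

\medskip

The computations needed for the proof are collected in two lemmas.

\subsection{Lemma}\label{Key}
{\it Assertions {\rm (1)} and {\rm (2)} of Theorem {\rm\ref{Main}} hold, and $C$ preserves $c$.}

\begin{proof}
Write $f=a_4v^4+\dots+a_0$. The Jacobian of the curve $w^2=f$ over $k(u)$ is $y^2=x^3-27Ix-27J$, where
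\begin{align*}
I&=12a_4a_0-3a_3a_1+a_2^2,\\
J&=72a_4a_2a_0+9a_3a_2a_1-27a_4a_1^2-27a_0a_3^2-2a_2^3 .
\end{align*}
For $f_{a,b}$ the coefficients $a_4,\dots,a_0$ are
$$u^4+aA,\quad 8u^3+4bB,\quad 24u^2,\quad 32u+8aA,\quad 16-4bB,$$
and we find
$$I=-48(a+b+3ab)AB,\qquad J=-1728\bigl(a^2(1+a)A^3-b^2(1+b)B^3\bigr).$$
(By invariance under $C$, the form $J$ is a combination of $A^3$ and $B^3$. So it is enough to evaluate it at
$u=0,\infty$.) Hence, up to non-zero constants, $(I,J)$ equals
$$\begin{array}{ll}
(0,\ A^3+B^3)=(0,\ u^{12}+2)&\text{in Cases 1 and 5,}\\
(AB,\ 0)=(u^7-u,\ 0)&\text{in Case 3,}\\
(u^8+1,\ 0)&\text{in Case 2,}\\
(0,\ (u^5-u)^2)&\text{in Cases 4 and 6.}
\end{array}$$
For $\lambda\neq0$, the roots of $u^{p+1}-\lambda$ are projectively equivalent to $\bbP^1(\bbF_p)$. So the Jacobian
is $W$ in every case.

Since $\varphi'\neq0$, we have $\varphi\notin k(u)$. Once we know that $f(s^p,\varphi)$ is a square, the curve
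$w^2=f$ has divisors of degrees 2 and $p$ over $k(u)$. It then has a rational point, so $X\cong W$, and (1) follows
from Lemma \ref{Numbers}(3). It remains to find $\psi$ and to check that $c$ is invariant. When $C\cong\frA_4$ it
suffices to show that the curve $(s^p,\varphi(s))$ in $\bbP^1\times\bbP^1$ is invariant. Indeed, $\frA_4$ has no
subgroup of index 2, so it cannot exchange the two curves $w=\pm\psi$.
\smallskip

{\it Cases} 1 {\it and} 5. The function $\varphi$ is given by
$$\frac1{s-\varphi}=\frac{U'+R}{(d+1)U},$$
with $(U,R)=(QA,\,7B^2)$ in Case 1 and $(U,R)=(AB,\,4\kappa Q)$ in Case 5. The zero divisor of the form $U$, of
degree $d+1$, and the differential $R\,ds/U$ are invariant under $s\mapsto\omega s$ and $\beta_0$. Therefore
$\varphi$ commutes with these two maps. This is the classical construction of equivariant rational maps (see
\cite{DM}). As $\alpha$ and $\beta$ act on $s=u^{1/11}$ by $s\mapsto\omega^2s$ and $\beta_0$, the curve is
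invariant.

Let $q(s)$ be the denominator of $\varphi$ in Table 3. Direct calculation gives
$$\begin{array}{llll}
\text{Case 1:}&q^2\varphi'=-(s^3-1)(s^{12}+2),&\varphi(3)=5,&f(3,v)=5(v-5)^3(v-8);\\ \noalign{\smallskip}
\text{Case 5:}&q^2\varphi'=6\kappa(s^{12}+2),&\varphi(3)=7\kappa,&f(3,v)=(7+6\kappa)(v-7\kappa)^3(v+4-\kappa).
\end{array}$$
Since $q^2\varphi'$ is square free, the fractions in Table 3 are reduced. So $f$ pulls back to a binary form of
degree $44+4d$ in $s$. It is non-zero because $f(0,0)\neq0$.

The value $s=3$ is a root of $s^{12}+2$, and there $u=3$. At this point $\varphi$ is ramified and its value is the
triple root of $f(3,v)$. So the form vanishes to order at least 6. The twelve roots of $s^{12}+2=A^3+B^3$ form one
orbit of $\frA_4$, and this accounts for 72 zeros. In Case 5 the degree is 72. In Case 1 it is 80, but $\varphi$
has a double zero at $\infty$ and $f$ vanishes at $(u,v)=(\infty,0)$. This gives a double zero at each of the four
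roots of $B$. Evaluating at $s=0$, we obtain
$$q^4f(s^{11},\varphi)=8(s^3-1)^2(s^{12}+2)^6\quad\text{and}\quad q^4f(s^{11},\varphi)=2(s^{12}+2)^6$$
in Cases 1 and 5 respectively.
\smallskip

{\it Case} 3. Here $\alpha$ acts on $s$ by $s\mapsto\omega s$, and $\varphi(\omega s)=\omega^2\varphi(s)$. Both
$\varphi\circ\beta_0$ and $\beta_0\circ\varphi$ equal $(s^3+3s^2+3)/(3s^3+3s^2+2)$. So the curve is invariant.
With $z=s^3$,
\begin{align*}
(z+3)^4f(s^7,\varphi)&=(z^3-2z+1)^4+2(z-1)^7(z+3)\bigl(z^2+(z+3)^3\bigr)\\
&=z^2(z-1)^4(z+1)^6 .
\end{align*}

In the remaining cases put $z=s^4$.
\smallskip

{\it Case} 2. We have $f=v^4(u^4+i)+i(u^4-i)$ and $u^4\pm i=(z\mp i)^7$. Hence
$$f(s^7,\varphi)=(z+i)^4\bigl(z(z-i)^3+i(z+i)^3\bigr)=(z+i)^4(z^2-iz+1)^2 .$$

{\it Case} 4. With $z_1=z+2$ and $z_2=2z+1$,
$$z_2^4\,f(s^5,\varphi)=z^2\bigl(z^3z_2^4+zz_1^4+z^4z_1^3z_2+z_1z_2^3+z^2z_1^2z_2^2\bigr)=2z^2(z-1)^8 .$$

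{\it Case} 6. We have $f(s^5,\varphi)=z^2(z^4+z^3+z^2+z+1)=z^2(z-1)^4$.
\smallskip

In these three cases $\psi$ is a function of $z$. The automorphism $\gamma$ multiplies $s$ by $-i$ if $p=7$ and by
$i$ if $p=5$. This substitution multiplies $\varphi$ by $-i$ and fixes $\psi$. So $\gamma$ preserves $c$.
\end{proof}

Let $F'=\tau(F)$ be the class of a fiber of $v:X\to\bbP^1$. Then $F\cdot F'=2$ and $c\cdot F'=d$.

\subsection{Lemma}\label{Degree}
{\it $Z\cdot F'=n-2j$.}

\begin{proof}
In Cases 1 and 5 we have $Z=c$ and $d=11-2j$.

In the other cases we use (\ref{average}). Let $\bar X$ be the double cover $w^2=f$ of $\bbP^1\times\bbP^1$. Its
fibers over the $u$-line are reduced, as the descriptions below show. So $\bar X$ is normal, and there is a
birational morphism $X\to\bar X$. Consider a singular fiber, over $u_0=s_0^p$. If the binary quartic $f(u_0,v)$ is
a square, two components of the fiber have degree 1 with respect to $F'$. Otherwise one component has degree 2. In
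each case below at most one component $\Theta$ remains, and it is contracted to an ordinary double point of
$\bar X$.

By Lemma \ref{Numbers}(1), $c$ meets $\Theta$. The maximal ideal of the double point generates the ideal of
$\Theta$ in $X$. So $c\cdot\Theta$ is the minimum of the orders along $c$ of the local coordinates $u-u_0$,
$v-\varphi(s_0)$, $w$. Since the branch curve is singular at this point, we may omit $w$. Thus $c\cdot\Theta$ is
the minimum of $p$ and the ramification index $\varepsilon$ of $\varphi$ at $s_0$.
\smallskip

{\it Case} 2. For $u_0^4=\pm i$ the quartic $f(u_0,v)$ is a fourth power. So $(F')^\circ=0$ on all fibers, and
$Z\cdot F'=2d=10$.
\smallskip

{\it Case} 3. At the four roots of $B$ the quartic is a fourth power, and $(F')^\circ=0$. The four roots of $A$
are equivalent under $C$ to $u_0=0$, where $f(0,v)=16v^3$ and $\varepsilon=2$. There $F'$ and $c$ have
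intersection numbers $(0,2)$ and $(2,5)$ with the components, so $c^\circ\cdot(F')^\circ=3$. Hence
$Z\cdot F'=2(3+4\cdot\frac34)=12$.
\smallskip

{\it Cases} 4 {\it and} 6. For $u_0=0$, $u_0=\infty$ and $u_0^4=1$ the quartic is $v^4$, $1$ and $(u_0v+1)^4$. So
$F'$ has intersection numbers $(0,1,1)$ on all six fibers, and $c^\circ\cdot(F')^\circ=\frac53-c\cdot\Theta$. In
Case 4 we have $\varphi'=-(s^5-s)^2/(2s^4+1)^2$, and $\varepsilon=3$ at all six points. In Case 6, $\varepsilon=3$
at $0$ and $\infty$, and $\varepsilon=1$ at the other four. Hence $Z\cdot F'=3d+10-\sum\varepsilon$ equals 13 in
Case 4 and 9 in Case 6.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Assertions (1) and (2) are in Lemma \ref{Key}. The regular 2-form on $X$ is $du\wedge dv/w$, so $G$ is symplectic.

We first show that $G$ fixes $h=Z+jF$. This is clear for $H$. The group $C$ preserves the fibration, so it
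normalizes the group $T$ of all torsion translations. As it preserves $c$, it fixes $Z$ and $h$. The involution
$\tau$ acts on $S^C\otimes\bbQ$, and by (\ref{ranks}) its fixed subspace has codimension one. It is therefore the
reflection in $F-F'$. By Lemma \ref{Degree},
$$h\cdot F'=(n-2j)+2j=n=h\cdot F .$$
Hence $\tau(h)=h$.

By Lemma \ref{Numbers}, $h^2=2n(j+1)$, which gives the six values in (4). The class $h$ is positive on the
components of fibers and on those of $Z$, and it is clearly positive on all other curves. So $h$ is ample. As $G$
acts faithfully on the definite lattice $h^\perp$, it is finite.

Next we check the hypotheses of Lemma \ref{Recognize}. If a prime $\ell$ divides $h$ in $S$, then $\ell$ divides
$n$ and $2\ell^2$ divides $h^2$. This leaves only $\ell=2$ in Case 3, where $h\cdot c=21$ is odd. So $h$ is
primitive. Since $\tau(F)\neq F$, Lemma \ref{Lift} gives $S^G=\bbZ h$. By Lemma \ref{Numbers}(3),
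$h\equiv\lambda F$ modulo $pS^*$ for an integer $\lambda$. Applying $\tau$ we get $\lambda(F-F')\in pS^*$, and
intersecting with $F$ shows that $p$ divides $2\lambda$. Thus $h\in pS^*$.

Lemma \ref{Recognize} now gives the isometry in (4). It identifies $G$ with a subgroup of $G_0$ having the same
orbits. Note that $G\neq H$, since $G$ moves $F$. We show that $G=G_0$, using the lists of maximal subgroups in
\cite{C}.
\smallskip

{\it Cases} 1 {\it and} 5. A subgroup $L_2(11)$ is maximal in $M_{22}$ and in $M_{11}$.
\smallskip

{\it Case} 2. A subgroup $L_2(7)$ is maximal in $L_3(4)$, and $|G|>2|L_2(7)|$. So $G$ contains $L_3(4)$. It also
contains an element of order 14, which $L_3(4)$ does not.
\smallskip

{\it Case} 3. Since $\frA_7$ has no element of order 14, $T$ lies in the normal subgroup $2^4$. The image of $G$ in
$\frA_7$ is $L_2(7)$ or $\frA_7$. In the first case $T$ is central in $G$, so it fixes $F'$. Then
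$Z\cdot F'=2d=6$, contrary to Lemma \ref{Degree}. Hence $G$ maps onto $\frA_7$. This group acts irreducibly on
$2^4$, so $G=G_0$.
\smallskip

{\it Case} 4. The group $G$ is transitive on the orbit of length 8. It contains an element of order 15, hence a
5-cycle and a 3-cycle. The 5-cycle makes it primitive, and then $G=\frA_8$ by Jordan's theorem.
\smallskip

{\it Case} 6. The map $u\mapsto iu$ lies in $\PGL_2(\bbF_5)$ but not in $L_2(5)$. So the stabilizer of $F$ in $G$
maps onto $\PGL_2(\bbF_5)\cong\frS_5$, with $T$ in the kernel. Therefore $|G|>360$, and $G$ meets $2^4$
non-trivially. An element of order 5 acts irreducibly on $2^4$, so $G$ contains $2^4:H$, which has index 2 in
$G_0$. As $\frS_5$ is not a subquotient of $2^4:H$, we get $G=G_0$.
\end{proof}

\subsection{Remark}\label{Formula}
The lifts $\tilde g$ can be written down without choosing a section. Put
$$\xi=\frac{\psi\,(w+\psi)}{2(v-\varphi)^2}+\frac{f_v(u,\varphi)}{4(v-\varphi)}+\frac{f_{vv}(u,\varphi)}{24},
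\qquad\eta=w\,\frac{\partial\xi}{\partial v},$$
where $w$ is differentiated as a function of $v$. By Weierstrass's formula (\cite{WW}, \S20.6), we have
$k(s,v,w)=k(s,\xi,\eta)$ and $\eta^2=4\xi^3-\frac1{12}I\xi-\frac1{432}J$, with origin at $(\varphi,\psi)$. Let
$g=(g_{ij})$ belong to the conjugate of $\SL_2(\bbF_p)$ in $\SL_2(k)$ which permutes the singular fibers. Since
$\tilde g=t_P\circ g\circ t_{-P}$, the automorphism $\tilde g$ is the restriction to $k(u,v,w)$ of
$$s\mapsto(gu)^{1/p},\qquad\xi\mapsto(g_{21}u+g_{22})^{-4}\xi,\qquad\eta\mapsto(g_{21}u+g_{22})^{-6}\eta .$$
In Cases 1 and 5 the group $T$ is trivial, and $C\cong\frA_4$ lies in $H$ by the uniqueness in Lemma \ref{Lift}. So
$M_{22}$ and $M_{11}$ are generated by these lifts and $\tau$. Case 1 is the surface (\ref{M22}).

\subsection{Corollary}\label{All}
{\it Let $p\geq5$. Suppose that a finite group of order divisible by $p$ acts faithfully and symplectically on the
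supersingular $K3$ surface with Artin invariant $1$ in characteristic $p$. Then it is isomorphic to a subgroup of
one of the groups constructed in Theorem {\rm\ref{Main}} in that characteristic, or $p=5$ and it is isomorphic to a
subgroup of the unitary group $U_3(5)$, which acts on $w^2=x^6+y^6+z^6$.}

\begin{proof}
By Ohashi and Sch\"utt \cite{OS}, Theorem 1.2 and Corollary 1.3, the maximal such groups are $U_3(5)$ and the six
groups of Table 1, in the characteristics of Table 3.
\end{proof}

\subsection{Corollary}\label{Unique}
{\it Let $Y$ be a $K3$ surface over an algebraically closed field, and let $G'\subset\Aut(Y)$ be isomorphic to
$M_{22}$ or $M_{11}$. Then the characteristic is $11$. If $G'\cong M_{22}$, there is an isomorphism from $Y$ to the
surface of Case $1$ which takes $G'$ to $G$. If $G'\cong M_{11}$, the same holds with Case $5$, for one of the two
choices of $\kappa$.}

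\begin{proof}
The simple group $G'$ is symplectic and has an element of order 11. So $p=11$ by \ref{Prelim}(c). It contains
$\Gamma=M_{10}$, which has order prime to 11 and is not in Mukai's list. On a $K3$ surface which is not
supersingular, a symplectic group of order prime to $p$ belongs to that list (\cite{DK1}, Theorem 4.7). Hence $Y$
is supersingular. By (\ref{ranks}) and (\ref{V}), we have $\sigma=1$ and $V^\Gamma=0$.

The elements of order 11 make up $2/11$ of $G'$, and they have a common trace 0 or 11 on $S$. All other elements
have order prime to 11. Comparing with the action on 24 letters by \ref{Prelim}(c), we find that $S^{G'}$ has rank 1
or 3 accordingly. Since $\rank S^\Gamma=2$, we have $S^{G'}=\bbZ h'$ with $h'$ ample. Also $h'\in11S^*$, because
$V^\Gamma=0$. So Lemma \ref{Recognize}(1) applies to $K'=(h')^\perp$.

The lattice $K'\oplus A_1$ has rank 22. Its discriminant group is cyclic at odd primes. At 2 it has at most two
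generators, and $q_{A_1}$ splits off. By Nikulin's criterion (\cite{Ni}, Theorem 1.12.2), a negative definite
lattice with these properties embeds primitively in a Niemeier lattice. Extend the action of $G'$ by the identity
on the complement of $K'$, and apply Lemma \ref{Niemeier}. Its second case gives $(h')^2=66$, and cannot occur for
$M_{22}$, whose order is divisible by 7. In the first case $G'=G_0$, since $M_{11}$ is not a subgroup of $M_{22}$.
Thus $(h')^2=44$ for $M_{22}$ and $(h')^2=66$ for $M_{11}$.

Let $(X,G,h)$ be as in Case 1 or Case 5 accordingly. Lemma \ref{Recognize}(2) gives an isometry $K'\cong h^\perp$
taking $G'$ to $G$. Each N\'eron--Severi lattice is obtained from the polarization and its orthogonal complement by
gluing along a cyclic group of order 4 or 6. The only automorphisms of these groups are $\pm1$. After a change of
sign if necessary, our isometry therefore extends to the N\'eron--Severi lattices and takes $h'$ to $h$.

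For Artin invariant 1 there are two characteristic subspaces, and Frobenius exchanges them. So the isometry
preserves the periods, possibly after we replace $(X,G)$ by its Frobenius conjugate. By Ogus's Torelli theorem
\cite{O2}, an isometry which preserves the periods and takes an ample class to an ample class is induced by an
isomorphism. Finally, Frobenius changes the data of Table 3 only by $\kappa\mapsto-\kappa$. It may also change the
sign of $\psi$, and this is undone by the automorphism $w\mapsto-w$.
\end{proof}

\subsection{Problem}
Corollary \ref{Unique} concerns only the two Mathieu groups. In Cases 2, 4 and 6 the gluing group has order 12 or
24 and has isometries other than $\pm1$, so the last part of the proof does not apply. Is every symplectic action of
these three groups conjugate, up to Frobenius, to the one in Theorem \ref{Main}?

\begin{thebibliography}{KKS}

\bibitem[A]{A} M. Artin, {\it Supersingular $K3$ surfaces}, Ann. Sci. \'Ecole Norm. Sup. {\bf 7} (1974), 543--567.

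\bibitem[C]{C} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, {\it Atlas of finite groups},
Oxford Univ. Press, 1985.

\bibitem[CS]{CS} J. H. Conway, N. J. A. Sloane, {\it Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem[DK1]{DK1} I. Dolgachev, J. Keum, {\it Finite groups of symplectic automorphisms of $K3$ surfaces in
positive characteristic}, Ann. of Math. {\bf 169} (2009), 269--313.

\bibitem[DK2]{DK2} I. Dolgachev, J. Keum, {\it $K3$ surfaces with a symplectic automorphism of order $11$},
J. Eur. Math. Soc. {\bf 11} (2009), 799--818.

\bibitem[DM]{DM} P. Doyle, C. McMullen, {\it Solving the quintic by iteration}, Acta Math. {\bf 163} (1989),
151--180.

\bibitem[KKS]{KKS} T. Katsura, S. Kond\=o, I. Shimada, {\it On the supersingular $K3$ surface in characteristic $5$
with Artin invariant $1$}, Michigan Math. J. {\bf 63} (2014), 803--844.

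\bibitem[K1]{K1} S. Kond\=o, {\it Niemeier lattices, Mathieu groups, and finite groups of symplectic automorphisms
of $K3$ surfaces}, with an appendix by S. Mukai, Duke Math. J. {\bf 92} (1998), 593--603.

\bibitem[K2]{K2} S. Kond\=o, {\it Maximal subgroups of the Mathieu group $M_{23}$ and symplectic automorphisms of
supersingular $K3$ surfaces}, arXiv:math/0511286.

\bibitem[M1]{M1} S. Mukai, {\it Finite groups of automorphisms of $K3$ surfaces and the Mathieu group},
Invent. Math. {\bf 94} (1988), 183--221.

\bibitem[M2]{M2} S. Mukai, {\it Cubic fourfolds with eleven cusps and a related moduli space}, preprint RIMS-1987,
2024.

\bibitem[Ni]{Ni} V. V. Nikulin, {\it Integral symmetric bilinear forms and some of their applications},
Math. USSR Izv. {\bf 14} (1980), 103--167.

\bibitem[Ny]{Ny} N. Nygaard, {\it Higher de Rham--Witt complexes of supersingular $K3$ surfaces},
Compositio Math. {\bf 42} (1980), 245--271.

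\bibitem[O1]{O1} A. Ogus, {\it Supersingular $K3$ crystals}, Ast\'erisque {\bf 64} (1979), 3--86.

\bibitem[O2]{O2} A. Ogus, {\it A crystalline Torelli theorem for supersingular $K3$ surfaces}, Arithmetic and
Geometry II, Progr. Math. {\bf 36}, Birkh\"auser, 1983, 361--394.

\bibitem[Oh]{Oh} H. Ohashi, {\it On the MWL of some elliptic $K3$ surface in char.\ $11$}, Kinosaki Symposium on
Algebraic Geometry, 2009.

\bibitem[OS]{OS} H. Ohashi, M. Sch\"utt, {\it Finite symplectic automorphism groups of supersingular $K3$ surfaces},
arXiv:2405.06341.

\bibitem[SK]{SK} T. Shioda, T. Katsura, {\it On Fermat varieties}, T\^ohoku Math. J. {\bf 31} (1979), 97--115.

\bibitem[WZ1]{WZ1} B. Wang, Z. Zheng, {\it Finite groups of symplectic automorphisms of supersingular $K3$ surfaces
in odd characteristics}, arXiv:2406.14499.

\bibitem[WZ2]{WZ2} B. Wang, Z. Zheng, {\it Finite symplectic automorphism groups of $K3$ surfaces in characteristic
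seven}, arXiv:2610.25251.

\bibitem[WW]{WW} E. T. Whittaker, G. N. Watson, {\it A course of modern analysis}, 4th ed., Cambridge Univ. Press,
1927.

\end{thebibliography}

\end{document}
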